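# Cross-validated threshold levels and spectral norm estimation of sparse covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a sparse high-dimensional Gaussian model we study hard threshold estimators of the covariance matrix whose level is selected by cross-validation. Bickel and Levina (2008) justified this choice under the Frobenius norm and left open whether it attains the optimal rate under the spectral norm. We settle this question. For variances in $[1,\kappa]$, their estimator is rate optimal if the training fraction is below $1/\kappa$, and it can be inconsistent if the fraction is above $1/\kappa$. The split they proposed therefore fails for every $\kappa>1$. For the adaptive estimator of Cai and Liu (2011), tuned on a fine grid, the worst-case error over $\ell_q$-balls of radius $c$ has the exact order
$$c\Big(\frac{\log p}{n}\Big)^{(1-q)/2}+\frac{c\,\log p}{\sqrt{n\log\log p}} .$$
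On a fixed grid the second term disappears, except at finitely many sparsity exponents, which we identify. The proofs locate the selected level relative to the critical threshold level of the Frobenius loss, and give a sharp bound for the spectral norm of the graph of false discoveries.

## 1. Introduction

Suppose that $X_1,\dots,X_n$ are independent Gaussian vectors in $\mathbb R^p$ with a common mean and covariance matrix $\Sigma$. If the rows of $\Sigma$ lie in an $\ell_q$-ball of radius $c$, then thresholding the sample covariance matrix at a large multiple of $(\log p/n)^{1/2}$ gives the spectral norm error
$$O_P\big(c(\log p/n)^{(1-q)/2}\big).\tag{1.1}$$
This is due to Bickel and Levina (2008); see also El Karoui (2008). Cai and Zhou (2012) proved that the rate is minimax if $p\ge n^{1+\epsilon}$ and $c=O(n^{(1-q)/2}(\log p)^{-(3-q)/2})$. We call (1.1) the optimal rate.

In applications the level is usually selected by cross-validation with a Frobenius norm criterion. Bickel and Levina analysed this method under the Frobenius norm. They stated the corresponding spectral norm bound, their display (29), as the desired result and left it open. The difficulty is that the criterion averages over the rows, whereas one bad row can ruin the spectral norm.

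We obtain the following answers.

* For a threshold common to all entries, the outcome depends on the ratio $\kappa$ between the largest and smallest permitted variance. The rate (1.1) holds if the training fraction is below $1/\kappa$. Above $1/\kappa$ a power of $p$ can be lost, even with at most two non-zero entries per row.
* For entrywise adaptive thresholds, the loss is at most a factor $(\log p/\log\log p)^{1/2}$. On fine grids this factor is attained for $q=0$. For $q>0$ and $p$ polynomial in $n$, nothing is lost.
* Multiplying the selected adaptive level by any fixed factor above one restores (1.1) for every $q$.

Our starting point is the idea of Jurczak (2014), who studied deterministic thresholds for Kendall's tau. He reduces a weakly correlated Gaussian pair to an independent one by regression, and obtains two-sided tail estimates at the scale of the threshold. These reveal a critical level below which false discoveries dominate the Frobenius risk. Since cross-validation nearly minimizes the Frobenius loss, the same mechanism controls the level it selects. To evaluate the spectral norm at that level, we iterate the regression step along trees.

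### 1.1. Relation to other literature

The closest result is Theorem 5 of Cai and Liu (2011), which is the only spectral norm guarantee for this type of cross-validation that we know of. It gives (1.1) for adaptive thresholding of Gaussian data under three restrictions: $q=0$, $c=O((\log p)^{\gamma})$ with $\gamma<1$, and a fixed grid of candidate constants. Their Remarks 5 and 6 anticipate that these restrictions can be relaxed. Theorem 4.2 below contains their theorem and extends it to all $q<1$ and to polynomial sparsity. It also shows that, for hard thresholding, the extension is false at certain sparsity exponents, and false whenever the mesh tends to zero.

Qiu and Liyanage (2019) studied the level that minimizes the Frobenius risk. Boileau et al. (2021) proved oracle inequalities for cross-validation under Frobenius loss. Fang, Wang and Feng (2013) compared splitting ratios by simulation.

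The norm of thresholded noise was analysed by Deshpande and Montanari (2016) and Fan and Montanari (2019) for identity or spiked covariance. Fernandez and Zhu (2026) treat sparse geometric graphs on independent points. We need a bound without logarithmic slack under arbitrary sparse dependence. The quantity $(\log p/\log\log p)^{1/2}$, and the separation of high and low degrees in Lemma 5.2, come from the work of Krivelevich and Sudakov (2003) on Erdős–Rényi graphs. Our averaging over random subsets is related to the fractional covers of Janson (2004).

### 1.2. Structure of the article

Section 2 specifies the model and the estimators. Section 3 states general upper and lower bounds, and Section 4 applies them to the two published procedures. Section 5 proves the main tool, a bound for the graph of false discoveries. Section 6 is a discussion. The remaining proofs are in Section 7.

## 2. Preliminaries and model specification

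### 2.1. Notation

We write $\|\cdot\|$ for the spectral norm and $\|\cdot\|_F$ for the Frobenius norm. Graphs are identified with their adjacency matrices. Put
$$L=\log p,\qquad t=(L/n)^{1/2},\qquad d=L/\log L,$$
so that $p^{1/d}=L$. All statements refer to sufficiently large $n$. "With high probability" means with probability tending to one, uniformly over the matrices under consideration. Constants $C$ may change between lines and depend only on the parameters declared fixed.

### 2.2. Sparsity condition

Let $\rho=(\rho_{ij})$ be the correlation matrix of $\Sigma=(\sigma_{ij})$. For $0\le q<1$, with $0^0=0$, define
$$\mathcal U(q,c,\kappa)=\Big\{\Sigma:\ 1\le\sigma_{ii}\le\kappa\ \text{ and }\ \sum_{j}|\rho_{ij}|^q\le c\ \text{ for all }i\Big\}.$$
Up to constants, this is the class of Bickel and Levina with variances bounded away from zero. The effective sparsity is $s=ct^{-q}$, so the optimal rate is $st$. Every row satisfies
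$$\sum_j|\rho_{ij}|\le c,\qquad \sum_j(|\rho_{ij}|\wedge t)\le st.\tag{2.1}$$
We also put
$$R=s+c\sqrt d,\qquad \delta_*=\big(2\log(p/s)/L\big)^{1/2}.$$
The number $\delta_*$ plays the role of the critical threshold constant.

### 2.3. The threshold estimators

For a sample of size $n'$, let $(\hat\sigma_{ij})$ be the unbiased sample covariance matrix and put
$$\hat\Sigma(\delta)_{ij}=\hat\sigma_{ij}\,\mathbf 1\big\{|\hat\sigma_{ij}|\ge\delta w_{ij}(L/n')^{1/2}\big\}.$$
We consider two choices of weights.

* The *universal rule* has $w_{ij}=1$. For this rule put $v_i=\sigma_{ii}^{-1/2}$ and $\kappa_0=\kappa$.
* The *adaptive rule* has $w_{ij}=\hat\theta_{ij}^{1/2}$, where $\hat\theta_{ij}$ is the sample average of $[(X_{li}-\bar X_i)(X_{lj}-\bar X_j)-\hat\sigma_{ij}]^2$. For this rule put $v_i=1$ and $\kappa_0=1$.

In both cases $\kappa_0^{-1/2}\le v_i\le1$.

Split the data $H$ times into $n_1$ training and $n_2=n-n_1$ validation observations. For split $\ell$, let $\hat\Sigma^\ell(\delta)$ be the threshold estimator from the training part, and let $\tilde\Sigma^\ell$ be the sample covariance matrix of the validation part. Let $\hat\delta$ be any minimizer of
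$$\mathrm{CV}(\delta)=\frac1H\sum_{\ell=1}^H\|\hat\Sigma^\ell(\delta)-\tilde\Sigma^\ell\|_F^2$$
over a deterministic set $\mathcal D=\mathcal D_n\subset[0,\infty)$, which may be an interval. The final estimator uses the full sample:
$$\hat\Sigma_{\rm cv}=\hat\Sigma(a\hat\delta).$$
Cai and Liu use the adaptive rule with $a=1$. Bickel and Levina use the universal rule and carry the selected level over unchanged, which means $a=(n/n_1)^{1/2}$.

### 2.4. Assumptions

The parameters $\gamma\in(0,1)$, $\kappa$, $H$ and $D$ are fixed.

* $(A_1)$ The observations are i.i.d. Gaussian with $\Sigma\in\mathcal U(q,c,\kappa)$, where $c=c_n\ge2$.
* $(A_2)$ $p\ge n^\gamma$, $\log p=o(n^{1/3})$ and $s\le p^{1-\gamma}$.
* $(A_3)$ The splits are independent of the data, $n_1\ge\gamma n$, $n_2\ge\gamma n/\log n$ and $1\le a\le1/\gamma$.
* $(A_4)$ $\mathcal D\subset[0,D]$, and $\mathcal D$ contains a point $\delta_0\ge3\kappa_0$.

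Assumptions $(A_1)$–$(A_3)$ are in force throughout. The range of $p$ is that of Cai and Liu, and it gives $t=o(1/L)$. If $p\ge n$ and $st\to0$, then $s\le p^{1/2}$ holds automatically.

### 2.5. Elementary estimates

Let $\pi(\delta)=P(|Z|\ge\delta\sqrt L)$ for a standard normal $Z$. The usual bounds on Mills' ratio give, for $\delta>0$ and $x\ge0$,
$$\frac{p^{-\delta^2/2}}{C(1+\delta\sqrt L)}\le\pi(\delta)\le\frac{p^{-\delta^2/2}}{1\vee\delta\sqrt L},\qquad p^{-(\delta+x+1)x}\le\frac{\pi(\delta+x)}{\pi(\delta)}\le p^{-\delta x}.\tag{2.2}$$
In particular, moving a bounded $\delta$ by $O(1/L)$ changes $\pi(\delta)$ by a bounded factor.

Put $S_{ij}=\hat\sigma_{ij}/(\sigma_{ii}\sigma_{jj})^{1/2}$ and $\nu=n-1$. By Helmert's transformation, $S_{ij}=\langle V_i,V_j\rangle/\nu$, where $V_1,\dots,V_p\in\mathbb R^\nu$ are the columns of a matrix with independent $N(0,\rho)$ rows.

**Lemma 2.1.** (i) *For every symmetric matrix $B$ and $0<x\le\nu$,*
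$$P\Big(\Big|\sum_{i,j}B_{ij}(\hat\sigma_{ij}-\sigma_{ij})\Big|>C\|\Sigma\|\,\|B\|_F\sqrt{x/\nu}\Big)\le2e^{-x}.$$
(ii) *For an absolute constant $K\ge1$, the event*
$$\mathcal E=\Big\{\max_{i,j}|S_{ij}-\rho_{ij}|\le Kt,\quad\max_{i,j}\Big|\frac{\hat\theta_{ij}}{\sigma_{ii}\sigma_{jj}}-1-\rho_{ij}^2\Big|\le Kt\Big\}$$
*has probability at least $1-p^{-10}$.*

*Proof.* For (i), diagonalize $\Sigma^{1/2}B\Sigma^{1/2}$ and apply Bernstein's inequality to the resulting weighted sum of centred $\chi^2$ variables.

For (ii), both statistics are polynomials with bounded coefficients in the empirical moments of order at most four of a standardized pair. At the population moments they equal $\rho_{ij}+O(1/n)$ and $1+\rho_{ij}^2+O(1/n)$. An average of $n$ i.i.d. centred variables with bounded $\psi_{1/2}$-norm is at most $C(\sqrt{x/n}+x^2/n)$ in modulus, with probability at least $1-2e^{-x}$ (Kuchibhotla and Chakrabortty 2022, Theorem 3.1). Take $x=13L$, note that $L^2/n=o(t)$, and use a union bound. ∎

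On $\mathcal E$, the estimator $\hat\Sigma(\delta)$ keeps entry $(i,j)$ exactly when $|S_{ij}|\ge\delta\omega_{ij}t$, where $\omega_{ij}=w_{ij}/(\sigma_{ii}\sigma_{jj})^{1/2}$ satisfies
$$(1-Kt)v_iv_j\le\omega_{ij}\le(1+Kt+\rho_{ij}^2)v_iv_j.\tag{2.3}$$

## 3. Rates of estimation for cross-validated threshold estimators

We begin with the upper bound. The parameter $h$ measures how far the final level is kept from the critical one. We read $1/0$ as $\infty$.

**Theorem 3.1.** *Assume $(A_4)$ and let $h=h_n\in[0,1]$. Suppose that either*

(a) *$a\ge(1+h)\sqrt{\kappa_0}$, or*

(b) *$\kappa_0=1$ and $\mathcal D$ has no point in $(\delta_*-h,\delta_*+h)$.*

*Then, with high probability,*
$$\|\hat\Sigma_{\rm cv}-\Sigma\|\le Ct\big(s+c\sqrt{d\wedge h^{-1}}\big).$$

The adaptive rule always satisfies (a) with $h=0$. Since $c\le s$, it attains the optimal rate for every fixed $a>1$. For $a=1$ both terms of the bound are needed.

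**Theorem 3.2.** *Consider the adaptive rule with $a=1$, and assume $(A_4)$.*

(i) *There are matrices $\Sigma\in\mathcal U(q,c,1)$ with $\|\hat\Sigma_{\rm cv}-\Sigma\|\ge st/C$ with high probability.*

(ii) *Put $\delta_c=(2\log(p/c)/L)^{1/2}$. If $h\to0$ and $\mathcal D$ meets $[\delta_c,\delta_c+h]$, there are matrices $\Sigma\in\mathcal U(q,c,1)$ such that, with high probability,*
$$\|\hat\Sigma_{\rm cv}-\Sigma\|\ge C^{-1}ct\sqrt{d\wedge h^{-1}}.$$

Taking $h=0$ in Theorem 3.1 and $h=1/d$ in Theorem 3.2 gives the exact rate.

**Corollary 3.1.** *In the setting of Theorem 3.2, suppose that $\mathcal D$ meets every closed subinterval of $[0,2]$ of length $1/d$. Then the worst-case spectral norm error over $\mathcal U(q,c,\kappa)$ has, in probability, the exact order*
$$c\Big(\frac{\log p}{n}\Big)^{(1-q)/2}+\frac{c\,\log p}{\sqrt{n\log\log p}}.$$
*It equals the optimal rate if and only if $\log p/\log\log p=O((n/\log p)^q)$.*

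## 4. Critical training fractions and critical sparsity exponents

The first theorem answers the question of Bickel and Levina.

**Theorem 4.1.** *Consider the universal rule with $a=(n/n_1)^{1/2}$, and let $n_1/n\to f$.*

(i) *Assume $(A_4)$. If $f<1/\kappa$, then $\|\hat\Sigma_{\rm cv}-\Sigma\|\le Cst$ with high probability. If merely $n_1\le n/\kappa$, the bound $Ct(s+c\sqrt d)$ holds.*

(ii) *Let $f>1/\kappa$. Suppose that $\operatorname{dist}(\alpha,\mathcal D)\to0$ for some $\alpha$ with $2<\alpha^2<2f\kappa$. Then there are matrices $\Sigma\in\mathcal U(0,2,\kappa)\subset\mathcal U(q,2,\kappa)$ such that, for every $\epsilon>0$, with high probability,*
$$\|\hat\Sigma_{\rm cv}-\Sigma\|^2\ge n^{-1}p^{\,1-\alpha^2/(2f\kappa)-\epsilon}.$$

The matrices in (ii) have eigenvalues in $[1-o(1),\kappa]$. If the mesh of $\mathcal D$ tends to zero, $\alpha$ may be taken arbitrarily close to $\sqrt2$. The estimator is then inconsistent for $p=n^A$ with $A>f\kappa/(f\kappa-1)$, although a deterministic threshold attains (1.1).

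Bickel and Levina propose $n_2=n/\log n$, so that $f=1$. Hence their bound (29) is false for every $q\in[0,1)$ and every $\kappa>1$. It also fails on the coarse grid of levels $\{jt\}$ used in their analysis: take $\alpha=2$ and $\kappa>2$.

The second theorem concerns the procedure of Cai and Liu.

**Theorem 4.2.** *Consider the adaptive rule with $a=1$ and $\mathcal D=\{j/N:0\le j\le4N\}$. Put*
$$\mathcal B_N=\{1-j^2/(2N^2):j=1,2,\dots\}\cap[0,1).$$

(i) *If $N$ is fixed and $\log s/\log p\to\beta\notin\mathcal B_N$, then $\|\hat\Sigma_{\rm cv}-\Sigma\|\le C_{N,\beta}\,st$ with high probability. This remains true for every thresholding function $\psi_\lambda$ with $\psi_\lambda(z)=0$ for $|z|\le\lambda$ and $|\psi_\lambda(z)-z|\le\lambda$.*

(ii) *If $N$ is fixed, $q=0$ and $c=p^\beta$ with $\beta\in\mathcal B_N$, the worst-case error has exact order $st\sqrt d$.*

(iii) *If $N\to\infty$ and $q=0$, the worst-case error is at least $C^{-1}st\sqrt{d\wedge N}$. This holds even for $c=2$.*

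The theorem of Cai and Liu lies within the case $\beta=0$. This exponent is never exceptional, because $\sqrt2$ is irrational.

## 5. On the graph of false discoveries under weak correlation

### 5.1. Reduction to independent noise

Part (i) of the next lemma is the analogue, for sample covariances, of the coupling in Section 5.2 of Jurczak (2014). Part (ii) regresses on a whole set of variables, which allows us to repeat the step. For a set $T$ of indices let
$$\mathcal E_T=\Big\{\max_{i,j\in T}|S_{ij}-\rho_{ij}|\le Kt\Big\}\supset\mathcal E .$$

**Lemma 5.1.** (i) *Let $|\rho_{ij}|\le Ct$. The variable*
$$Z_{ij}=\frac{\langle V_i,V_j-\rho_{ij}V_i\rangle}{|V_i|\,(1-\rho_{ij}^2)^{1/2}}$$
*is standard normal and independent of $V_i$. On $\mathcal E$,*
$$S_{ij}/t=\rho_{ij}/t+Z_{ij}/\sqrt L+O(t).\tag{5.1}$$

(ii) *Suppose that $\sum_{l'\in T\setminus\{l\}}|\rho_{ll'}|\le1/2$ for all $l\in T$. Let $i\in T$, $j\notin T$ and $u_j=\sum_{l\in T}|\rho_{jl}|$. Given $(V_l)_{l\in T}$, the variable $S_{ij}$ is normal. On $\mathcal E_T$, its conditional mean is within $2Ktu_j$ of $\rho_{ij}$, and its conditional variance is at most $(1+Kt)/\nu$.*

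*Proof.* (i) The vector $V_j-\rho_{ij}V_i$ is independent of $V_i$, and
$$S_{ij}=\rho_{ij}S_{ii}+\big((1-\rho_{ij}^2)S_{ii}/\nu\big)^{1/2}Z_{ij}.$$
On $\mathcal E$ the first term is $\rho_{ij}+O(t^2)$. The second is $O(t)$, and the coefficient of $Z_{ij}$ is $n^{-1/2}(1+O(t))$.

(ii) Write $V_j=\sum_{l\in T}y_lV_l+\sigma W$, where $y=\rho_{TT}^{-1}\rho_{Tj}$, $\sigma\le1$, and $W$ is standard normal and independent of $(V_l)_{l\in T}$. The Neumann series gives $\|y\|_1\le2u_j$. Since $\sum_ly_l\rho_{li}=\rho_{ij}$, the conditional mean is $\rho_{ij}+\sum_ly_l(S_{li}-\rho_{li})$. The conditional variance is $\sigma^2S_{ii}/\nu$. ∎

### 5.2. From tree counts to the spectral norm

Put $k=\lceil L\rceil$. An ordered tree is a rooted tree with an order on the children of each vertex. There are at most $4^j$ ordered trees with $j$ edges.

**Lemma 5.2.** *Let $G$ be a random graph on at most $p$ vertices, $\mathcal A$ an event, $\mu>0$ and $K_1\ge1$. Assume:*

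(T) *For every ordered tree with $j\le k$ edges, the number $Y$ of its injective embeddings in $G$ satisfies $E[Y\mathbf 1_{\mathcal A}]\le p\mu^j$.*

(S) *On $\mathcal A$, every set $U$ of at most $k$ vertices spans at most $K_1|U|$ edges.*

*Then $P(\mathcal A,\ \|G\|>\Gamma)\le2p^{-10}$ for $\Gamma=C(\mu+\sqrt d)$. If $\mu\le p^{-\eta}$ with $1/d\le\eta\le1$, one may take $\Gamma=C\eta^{-1/2}$. The constant depends only on $K_1$.*

*Proof.* Let $\Delta$ be the maximal degree. Applying (T) to stars gives, for integers $j\le k\wedge y$,
$$P(\mathcal A,\ \Delta\ge y)\le\frac{p\mu^j}{y(y-1)\cdots(y-j+1)}.\tag{5.2}$$
If $\mu>e^{-15}k$, take $j=k$ and $y=\lceil2k+2e^{11}\mu\rceil$. The right side is at most $p^{-10}$, and $\|G\|\le\Delta$ proves the claim.

Now let $\mu\le e^{-15}k$. Call a vertex heavy if its degree exceeds $D_0=4e^{15}K_1\mu$. Let $G'$ consist of the edges with a heavy endpoint, so that $\|G-G'\|\le D_0$. We show that the components of $G'$ are small.

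Suppose that $\mathcal A$ holds and that a component has more than $k$ vertices. Start with a heavy vertex $x_1$ in it, and let $U_r$ be the union of the closed neighbourhoods of $x_1,\dots,x_r$. As long as $|U_r|\le k$, some edge of $G'$ leaves $U_r$. Choose a heavy endpoint of this edge as $x_{r+1}$. It differs from $x_1,\dots,x_r$, and it lies in $U_r$ or is adjacent to $U_r$.

Stop at the first $r$ with $|U_r|>k$. Condition (S) for $U_{r-1}$ gives $(r-1)D_0\le2K_1k$. A spanning tree rooted at $x_1$ can be grown along with the sets $U_r$, and each step creates at most two new parents. After pruning leaves, we obtain a rooted subtree of $G$ with exactly $k$ edges and at most $r_0=1+4K_1k/D_0$ parents.

Let $n_x$ be the number of children of $x$ in this subtree. By the multinomial theorem, the children can be ordered in
$$\prod_xn_x!\ge k!/r_0^k\ge(k/(er_0))^k$$
ways. Each way gives a different embedded ordered tree. By (T) and Markov's inequality, a large component occurs on $\mathcal A$ with probability at most
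$$p(4e\mu r_0/k)^k\le p(8e^{-14})^k\le p^{-10}.$$

Assume from now on that all components of $G'$ have at most $k$ vertices. By (S), each has Frobenius norm at most $(2K_1k)^{1/2}$. This suffices if $\mu\ge\sqrt k$.

For $\mu<\sqrt k$, successively remove a vertex of minimal degree from each component and direct its remaining edges outwards. By (S), all out-degrees are at most $2K_1$. Thus $G'=B+B^\top$, where $B$ has row sums at most $2K_1$ and column sums at most $\Delta$. It follows that
$$\|G'\|\le2(2K_1\Delta)^{1/2}.$$
Use (5.2) with $j=y=\lceil24d\rceil$. Its right side is at most $p(e\sqrt k/j)^j=p^{-11+o(1)}$. If $\mu\le p^{-\eta}$, use $j=y=\lceil11/\eta\rceil$ instead. ∎

### 5.3. The norm of the graph of false discoveries

Put $b=\gamma/(3\kappa)$. Call a pair $i\ne j$ *weak* if $|\rho_{ij}|\le bt/4$.

**Proposition 5.1.** *Let $\delta_{ij}=\delta_{ji}\in[b,1/b]$ be deterministic. Suppose that*
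$$\max_i\sum_j\pi(\delta_{ij})\le MRp^{-h}$$
*for a fixed $M$ and some $h\in[0,1]$. Let $G$ be the graph of weak pairs with $|S_{ij}|\ge\delta_{ij}t$. Then, with high probability,*
$$\|G\|\le C\big(s+c\sqrt{d\wedge h^{-1}}\big).$$

*Proof.* Put $\varepsilon=b/(8K)$ and $b_1=b^2/9$.

*One edge.* Let $T,i,j$ be as in Lemma 5.1(ii), with $(i,j)$ weak and $u_j\le\varepsilon$. On $\mathcal E_T$, the conditional probability of the edge $ij$ is at most
$$\pi\big((1-Kt)(\delta_{ij}-|\rho_{ij}|/t-2Ku_j)\big).$$
This is always at most $\pi((1-Kt)b/2)\le p^{-b_1}$. If $|\rho_{ij}|/t+u_j\le1/L$, it is at most $C_0\pi(\delta_{ij})$ by (2.2). In either case it is bounded by
$$e_{ij}+p^{-b_1}Lu_j,\qquad\text{where }e_{ij}=C_0\pi(\delta_{ij})+p^{-b_1}L|\rho_{ij}|/t.\tag{5.3}$$
Put $e_{ij}=0$ for all other pairs. By (2.1),
$$\sum_je_{ij}\le A:=(C_0M+1)Rp^{-b_1h/2}.$$
Since $A/c\ge p^{-b_1/2}$, each single $e_{ij}$ is at most $A/(2c)$.

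*Admissible sets.* Call $I\subset\{1,\dots,p\}$ admissible if every $i\in I$ satisfies
$$\sum_{j\in I\setminus\{i\}}|\rho_{ij}|\le\varepsilon,\qquad\sum_{j\in I}e_{ij}\le A/c.\tag{5.4}$$
We verify the assumptions of Lemma 5.2 for the induced graph $G_I$.

For $T\subset I$ with $|T|\le k$, the bounds (5.3) sum over $j\in I\setminus T$ to at most
$$A/c+p^{-b_1}Lk\le\mu:=2A/c.$$
Expose the vertices of an embedded tree one at a time, parents before children. The bounds (5.3) are deterministic. The event $\mathcal E_T$ depends only on the exposed columns and decreases as $T$ grows. Conditioning successively, and summing over the last vertex first, proves (T) on $\mathcal E$.

For (S), let $U\subset I$ have size $u\le k$, so that $\|\rho_{UU}\|\le2$. The Frobenius unit sphere of symmetric $u\times u$ matrices has a $1/2$-net of size at most $5^{u^2}\le p^{2u}$. Apply Lemma 2.1(i) to the standardized variables in $U$, with $x=15uL$. Take a union bound over the net, over the at most $p^u$ sets $U$, and over $u$. Outside an event of probability $p^{-10}$, all such $U$ satisfy
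$$\|(S-\rho)_{UU}\|_F^2\le C|U|t^2.$$
Every edge has $|S_{ij}-\rho_{ij}|\ge3bt/4$, so (S) follows.

Lemma 5.2 now gives $P(\mathcal E,\ \|G_I\|>\Gamma)\le3p^{-10}$ with $\Gamma=CR/c$. We may in fact take
$$\Gamma=C\big(s/c+\sqrt{d\wedge h^{-1}}\big).\tag{5.5}$$
This is clear if $s\ge c\sqrt d$ or $h\le4/(b_1d)$. Otherwise $\mu\le Lp^{-b_1h/2}\le p^{-b_1h/4}$, and the second assertion of the lemma applies.

*Averaging over admissible sets.* Independently of the data, include each index in a set $J$ independently with probability $\vartheta=\varepsilon/(32c)$. Let $I$ consist of those $i\in J$ that satisfy (5.4) with the sums taken over $J$. Then $I$ is admissible and $P_I(i\in I)\le\vartheta$.

Fix a weak pair and condition on $i,j\in J$. The pair itself uses at most half of the allowance in each of the four conditions for $i$ and $j$. By Markov's inequality, the other indices exceed the remaining half with probability at most $1/16$ in each condition. Hence $P_I(i,j\in I)\ge3\vartheta^2/4$.

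For every unit vector $x$ with non-negative entries, it follows that
$$\tfrac34\vartheta^2\,x^\top Gx\le E_I\sum_{i,j\in I}G_{ij}x_ix_j\le\Gamma\vartheta+p\,P_I(\|G_I\|>\Gamma).$$
Such vectors suffice to compute $\|G\|$. On $\mathcal E$ the last term has expectation at most $3p^{-9}$, while $\vartheta^{-2}\le Cp^2$. Therefore $\|G\|\le Cc\Gamma$ with high probability, and (5.5) completes the proof. ∎

## 6. Summary and discussion

Cross-validation controls the average number of false discoveries per row, and for suitable matrices it selects a level just above the critical one. With adaptive weights, the largest row count at that level is of order $d$ even for bounded $c$. This produces the factor $\sqrt d$. With a common threshold, one variable of larger variance can collect polynomially many false discoveries without noticeably changing the criterion. Both effects vanish when the selected constant is multiplied by a fixed factor above $\sqrt{\kappa_0}$.

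Our results are for Gaussian data, the setting in which the questions were posed. The lower bounds concern hard thresholding, and we do not claim that the exponent in Theorem 4.1(ii) is sharp. Soft thresholding on fine grids and cross-validation with a spectral norm criterion are not covered.

## 7. Proofs of Sections 3 and 4

We condition on the splits. Lemmas 2.1 and 5.1 and inequality (2.3) apply to each training sample, with $t$ replaced by $t_1=(L/n_1)^{1/2}\in[t,Ct]$. Inequality (2.1) also holds with $t_1$ and the same $s$. Put
$$F_\ell(\delta)=\|\hat\Sigma^\ell(\delta)-\Sigma\|_F^2,\qquad F(\delta)=\frac1H\sum_\ell F_\ell(\delta).$$
The first lemma is a variant of Theorem 3 of Bickel and Levina (2008).

**Lemma 7.1.** *With high probability, $F(\hat\delta)^{1/2}\le F(\delta)^{1/2}+Cct\sqrt L$ for all $\delta\in\mathcal D$.*

*Proof.* Given its training sample, $\hat\Sigma^\ell(\delta)$ takes at most $p^2+1$ values. Apply Lemma 2.1(i) to the validation sample with $x=3L$. Since $\|\Sigma\|\le\kappa c$ and $n/n_2\le CL$, with high probability
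$$\big|\operatorname{tr}\big[(\hat\Sigma^\ell(\delta)-\Sigma)(\tilde\Sigma^\ell-\Sigma)\big]\big|\le\zeta F_\ell(\delta)^{1/2},\qquad\zeta=Cct\sqrt L,$$
for all $\delta$ and $\ell$. Up to a term free of $\delta$, the criterion $\mathrm{CV}(\delta)$ is therefore within $2\zeta F(\delta)^{1/2}$ of $F(\delta)$. Completing squares in $\mathrm{CV}(\hat\delta)\le\mathrm{CV}(\delta)$ gives $F(\hat\delta)^{1/2}\le F(\delta)^{1/2}+2\zeta$. ∎

We also need an entrywise bound. On $\mathcal E$, for bounded $\delta$,
$$|\hat\Sigma(\delta)_{ij}-\sigma_{ij}|\le C(|\rho_{ij}|\wedge t)+Ct\,\mathbf 1\{(i,j)\text{ is weak and kept}\}.\tag{7.1}$$
Indeed, a deleted entry has error $|\sigma_{ij}|$ and satisfies $|\rho_{ij}|\le(K+3\delta)t$. A kept entry has error at most $Ct$, which is covered by the first term unless the pair is weak.

The next proposition shows that cross-validation does not fall appreciably below the critical level.

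**Proposition 7.1.** *Assume $(A_4)$. For a sufficiently large constant $M$, define $\delta_-$ by*
$$\sum_j\pi(\delta_-v_j)=MR.$$
*Then $\delta_*-C_1/d\le\delta_-\le\sqrt{2\kappa}$, and $\hat\delta>\delta_-$ with high probability.*

*Proof.* The solution exists because $1<MR<p$. We have
$$p\pi(\delta_-)\le MR\le p\pi(\delta_-/\sqrt\kappa).$$
Together with (2.2), $R\le2s\sqrt L$ and $\delta_*\ge\sqrt{2\gamma}$, this gives the bounds on $\delta_-$. All constants below are independent of $M$. Fix a training sample.

*The loss at $\delta_0$.* Since $\delta_0v_iv_j\ge3$, (2.3) and (5.1) show that a given weak pair is kept on $\mathcal E$ with probability at most $p^{-4}$. With high probability no weak pair is kept. Then (7.1) and (2.1) give $F_\ell(\delta_0)\le Cpst^2$. As $c^2L=o(ps)$, Lemma 7.1 yields
$$F(\hat\delta)\le C_2\,pst^2.\tag{7.2}$$

*The loss below $\delta_-$.* For each $j$, the set $B_j=\{i:|\rho_{ij}|\le t_1/L\}$ has at least $p-sL\ge p/2$ elements. Let
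$$Q_j=\#\big\{i\in B_j:\ |Z_{ji}|\ge(\delta_-v_j+2/L)\sqrt L\big\}.$$
Recall that $v_i\le1$ and $t=o(1/L)$. By (2.3) and (5.1), on $\mathcal E$ every counted entry is kept for all $\delta\le\delta_-$ and has error at least $bt/2$. By (2.2),
$$EQ_j\ge p\,\pi(\delta_-v_j)/C.$$

The variables $Z_{ji}$, $i\in B_j$, are jointly normal with correlations
$$r_{il}=\frac{\rho_{il}-\rho_{ij}\rho_{lj}}{\big((1-\rho_{ij}^2)(1-\rho_{lj}^2)\big)^{1/2}},\qquad\sum_lr_{il}^2\le Cc.$$
An even function $\chi$ has no Hermite component of degree one. Mehler's formula therefore gives
$$\operatorname{Cov}(\chi(Z_{ji}),\chi(Z_{jl}))\le r_{il}^2\operatorname{Var}\chi(Z).$$
Hence $\operatorname{Var}Q_j\le Cc\,EQ_j$.

Let $J=\{j:p\pi(\delta_-v_j)\ge MR/2\}$. Then $\sum_{j\in J}\pi(\delta_-v_j)\ge MR/2$. For $j\in J$, Chebyshev's inequality gives
$$P(Q_j<EQ_j/2)\le Cc/R\le Cd^{-1/2}.$$
Apply Markov's inequality to $\sum_{j\in J}EQ_j\,\mathbf 1\{Q_j<EQ_j/2\}$. With high probability,
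$$\sum_jQ_j\ge\frac14\sum_{j\in J}EQ_j\ge pMR/C.$$
Consequently $F(\delta)\ge Mpst^2/C_3$ for all $\delta\le\delta_-$. For $M>C_2C_3$, inequality (7.2) forces $\hat\delta>\delta_-$. ∎

*Proof of Theorem 3.1.* In case (a), put $\delta_{ij}=(1-Kt)a\delta_-v_iv_j\in[b,1/b]$. Since $av_i\ge1+h$ and $\delta_-v_j\ge b$, (2.2) gives
$$\sum_j\pi(\delta_{ij})\le C\sum_j\pi\big((1+h)\delta_-v_j\big)\le CRp^{-b^2h}.$$
By Proposition 7.1 and (2.3), with high probability every weak pair kept by $\hat\Sigma_{\rm cv}$ is an edge of the graph $G$ in Proposition 5.1. By (7.1) and (2.1),
$$\|\hat\Sigma_{\rm cv}-\Sigma\|\le Cst+Ct\|G\|.$$
Proposition 5.1, with $b^2h$ in place of $h$, proves the claim.

In case (b) with $h\le C_1/d$, apply case (a) with $h=0$. If $h>C_1/d$, Proposition 7.1 and the gap in $\mathcal D$ force $\hat\delta\ge\delta_*+h$. Repeat the argument with $\delta_{ij}=(1-Kt)(\delta_*+h)$, for which $\sum_j\pi(\delta_{ij})\le Csp^{-bh}$. ∎

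For the lower bounds we place many true correlations exactly at a candidate level $\delta_1\in\mathcal D\cap[b,1/b]$. Put
$$g=\lfloor c/2\rfloor,\qquad m=\lceil p/g\rceil,\qquad m'=\lfloor(m-1)/2\rfloor.$$
Then $g\ge c/4$, $m\asymp p/c$ and $m\ge p^\gamma$.

Let $Y\in\mathbb R^m$ be centred Gaussian. Its first $2m'$ coordinates form independent *signal pairs* with correlation $r=\delta_1t_1$. The remaining coordinates are independent of all others. All variances are one, except that $Y_m$ may have variance $\kappa$.

The observed vector lists each of $Y_1,\dots,Y_{m-1}$ exactly $g$ times and fills the remaining places with $Y_m$. Its covariance matrix has at most $2g\le c$ non-zero entries per row. When we use this model, indices refer to coordinates of $Y$.

**Lemma 7.2.** *If $\sum_{i\ne j\le m}\pi(\delta_1v_iv_j)\le Cm/\sqrt L$, then $\hat\delta\le\delta_1+3/d$ with high probability.*

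*Proof.* Fix a training sample and work on its event $\mathcal E$. Raising the constant from $\delta_1$ to any $\delta>\delta_1+3/d$ deletes some entries. We compare the resulting increases and decreases of the loss.

For a signal pair, $S_{ij}/t_1=\delta_1+Z_{ij}/\sqrt L+O(t)$, and the variables $Z_{ij}$ are independent across pairs. If $Z_{ij}/\sqrt L\in[1/d,2/d]$, the pair is kept at $\delta_1$ and deleted at $\delta$. This increases the loss by at least
$$g^2\big(r^2-(3t_1/d)^2\big)\ge g^2r^2/2.$$
The event has probability of order $\sqrt L/d=\log L/\sqrt L$. With high probability there are at least $m\log L/(C\sqrt L)$ such pairs.

Deleting a diagonal entry cannot decrease the loss. Deleting a signal pair can do so only if $|Z_{ij}|\ge b\sqrt L/2$, and the expected number of such pairs is at most $mp^{-b^2/8}$. By (2.2), (5.1) and the hypothesis, the expected number of uncorrelated pairs kept at $\delta_1$ on $\mathcal E$ is at most $Cm/\sqrt L$. Each of these deletions saves at most $Cg^2t^2$. The total saving is thus $O_P(g^2t^2m/\sqrt L)$, uniformly in $\delta$.

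It follows that, with high probability,
$$\inf_{\delta>\delta_1+3/d}F(\delta)-F(\delta_1)\ge\frac{g^2t^2m\log L}{C\sqrt L}.\tag{7.3}$$
The same counts give $F(\delta_1)\le Cg^2t^2m$. By Lemma 7.1,
$$F(\hat\delta)-F(\delta_1)\le Cg^2t^2\big(\sqrt{mL}+L\big).$$
Since $m\ge p^\gamma$, this is of smaller order than the right side of (7.3). ∎

*Proof of Theorem 3.2.* (i) Let $\Sigma$ be the identity except for one block of size $u=\lfloor s/2\rfloor+1$, whose off-diagonal entries equal $bt/4$. Since $1+(u-1)t^q\le c$, it belongs to $\mathcal U(q,c,1)$.

With high probability $\hat\delta\ge b$. A pair in the block is then kept on $\mathcal E$ only if $|Z_{ij}|\ge b\sqrt L/2$, so $o_P(u^2)$ such pairs are kept. The diagonal is kept, and its average error on the block is $O_P(n^{-1/2})=o_P(t)$. For the unit vector $x$ that is constant on the block and zero elsewhere,
$$x^\top(\Sigma-\hat\Sigma_{\rm cv})x\ge(u-1)bt/4-o_P(ut).$$
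This proves (i), because $u-1\ge s/4$.

(ii) Enlarging $h$ to $1/d$ does not change the assertion, so assume $h\ge1/d$. Use the model preceding Lemma 7.2, with unit variances and $\delta_1\in\mathcal D\cap[\delta_c,\delta_c+h]$. By (2.2), $m\pi(\delta_1)\le C/\sqrt L$. Hence $\hat\delta\le\delta_c+4h$ with high probability.

We now use the full sample. Choose disjoint sets $I_1,I_2$, each consisting of $m_0=\lfloor m'/2\rfloor$ first members of signal pairs. The corresponding vectors $V_i$ are independent. Call $(i,j)\in I_1\times I_2$ an exceedance if
$$|Z_{ij}|\ge z:=(\delta_c+5h)\sqrt L.$$
By (5.1), with high probability every exceedance is kept and has error at least $bt$.

Let $\pi_1=\pi(\delta_c+5h)$. From (2.2), $\delta_c\le\sqrt2$ and $L\le p^h$ we obtain
$$p^{-9h}\le m_0\pi_1\le1.$$
Condition on $(V_i)_{i\in I_1}$. With high probability the cosines of the angles between these vectors are at most $1/3$ in modulus, and we assume this.

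Put $y=\lfloor\gamma/(80h)\rfloor$, so that $y\to\infty$ and $y\le p^h$. Let $\mathcal A_i$ be the event that row $i$ has at least $y$ exceedances. The row count is binomial, so $P(\mathcal A_i)$ does not depend on $i$, and
$$P(\mathcal A_i)\ge(m_0\pi_1/y)^y(1-\pi_1)^{m_0}\ge p^{-10hy}/4\ge p^{-\gamma/8}/4.$$

For $i\ne i'$, two exceedances in column $j$ imply $|Z_{ij}\pm Z_{i'j}|\ge2z$ for one choice of sign. Both combinations have variance at most $8/3$. The joint probability $\pi_2$ therefore satisfies
$$\pi_2\le2e^{-3z^2/4}\le2(c/p)^{3/2}.$$
The joint law of the two indicators has total variation distance $2|\pi_2-\pi_1^2|$ from the product of its marginals. The columns are conditionally independent, so
$$\operatorname{Cov}(\mathbf 1_{\mathcal A_i},\mathbf 1_{\mathcal A_{i'}})\le2m_0|\pi_2-\pi_1^2|\le Cm^{-1/2}\le Cp^{-\gamma/2}.$$
By Chebyshev's inequality, the probability that no $\mathcal A_i$ occurs is $O(p^{-\gamma/4})$.

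If $\mathcal A_i$ occurs, the error matrix has $g$ identical rows, each with at least $gy$ entries of modulus at least $bt$. Its norm is at least $bgt\sqrt y\ge ct/(C\sqrt h)$. ∎

*Proof of Theorem 4.1.* Part (i) is case (a) of Theorem 3.1, with a fixed $h>0$ and with $h=0$ respectively.

For (ii), choose $\delta_1\in\mathcal D$ with $\delta_1\to\alpha$. Use the model preceding Lemma 7.2 with $c=2$, so that $g=1$ and $m=p$, and give $Y_p$ variance $\kappa$. Since $\alpha^2>2$,
$$\sum_{i\ne j}\pi(\delta_1v_iv_j)\le p^2\pi(\delta_1)+2p\,\pi(\delta_1/\sqrt\kappa)=o(p/\sqrt L).$$
Lemma 7.2 gives $\hat\delta\le\alpha+o(1)$ with high probability.

Fix $\alpha'$ with $\alpha/\sqrt{f\kappa}<\alpha'<\sqrt2$. Let $j$ run over the first members of the signal pairs. The variables $Z_{pj}$ are independent and standard normal. By (5.1), with high probability every entry $(p,j)$ with $|Z_{pj}|\ge\alpha'\sqrt L$ is kept and has error at least $t$.

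The number of such $j$ is binomial with mean $m'\pi(\alpha')=p^{1-\alpha'^2/2+o(1)}$. With high probability it exceeds half of this mean. Bound the spectral norm from below by the Euclidean norm of the last row, and take $\alpha'$ close to $\alpha/\sqrt{f\kappa}$. ∎

*Proof of Theorem 4.2.* In (i), $\delta_*\to(2(1-\beta))^{1/2}\notin\mathcal D$. Thus case (b) of Theorem 3.1 applies with a fixed $h>0$.

For a general function $\psi_\lambda$, inequality (7.1) remains valid, and so does Lemma 7.1 because $\mathcal D$ is fixed and finite. For $\delta\le\delta_*-h$, every entry counted by $Q_j$ in Proposition 7.1 exceeds its threshold by at least $ht_1/2$ in standardized units. Its error after thresholding is therefore at least $ht/4$. With $M$ depending on $h$, the proof of Proposition 7.1 excludes these $\delta$. Hence $\hat\delta\ge\delta_*+h$, and the proof of Theorem 3.1 applies unchanged.

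In (ii) we have $\delta_c\in\mathcal D$, so Theorems 3.1 and 3.2(ii) apply with $h=0$. For (iii), use Theorem 3.2(ii) with $h=1/N$. ∎

**Remark 7.1.** For $g\ge2$ the matrices in Theorem 3.2(ii) are singular. To make them positive definite, replace each observation $X$ by $(1-\epsilon_n)^{1/2}X+\epsilon_n^{1/2}W$, with an independent standard normal $W$. Choose $\epsilon_n>0$ so small that, with high probability, no covariance, sample covariance or weight changes by more than $t^2$. The new matrix stays in the class, Lemma 7.1 applies to it, and all entrywise comparisons above tolerate errors of this size.

**Remark 7.2.** Bickel and Levina divide by the sample size when forming covariances. This changes each entry by $O(1/n)=O(t^2)$ on $\mathcal E$, and adds $\|\Sigma\|_F/n_2\le C\sqrt{pc}\,(\log n)/n$ to $\zeta$ in Lemma 7.1. Both changes are negligible in (7.2) and (7.3), so the results hold for their normalization too.
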